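\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Counting singular planar curves in $\PP^3$ of arbitrary degree and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the degree $d$ curves in $\PP^3$ that lie in a plane, have $\delta$ nodes and one further singularity of type $\X$, and meet the appropriate number of generic lines and points. Das and Mukherjee found this number when the total codimension of the singularities is at most four and $d$ is large enough. We give a finite formula that holds for every $d$ and every $\delta$, for all $\X$ of codimension at most eight and for infinitely many other types. The main difficulty comes from the types $A_5,\dots,A_8$ and $D_8$, which cannot be described by orders of vanishing of linear coordinates. We obtain them from curves with a milder singularity and more nodes, by reading off the degenerate contributions to an Euler class from Dynkin diagrams. Some restriction on $\X$ is necessary, since the number can be infinite in arbitrarily large degree.
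\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical problem of enumerative geometry asks for the number of degree $d$ curves in $\PP^2$ that have prescribed singularities and pass through the appropriate number of generic points. We work over $\CC$ and consider singularities up to topological type. The following types will be our building blocks.

\begin{defn}
A \emph{shape} is a finite multiset $S$ of pairs of integers $(a_i,b_i)$ with $1\le a_i\le b_i$; in examples we shorten $(a,b)$ to $ab$. Let $\X_S$ be the type of the union of the branches
\[
x=\tau^{a_i},\qquad y=c_i\tau^{b_i}(1+\tau),\qquad c_i\ \text{generic}.
\]
A singularity is \emph{toric} if it equals $\X_S$ for a shape with $b_i\le 2a_i$ for all $i$ and $a_i<b_i$ for some $i$.
\end{defn}

Ordinary multiple points are toric, and so is $y^a=x^b$ for $2\le a\le b\le 2a+1$. The simple toric singularities are
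\begin{equation}\label{shapes}
\begin{array}{llll}
A_1:\{11,12\},& A_2:\{23\},& A_3:\{12,12\},& A_4:\{24\},\\
D_4:\{11,11,12\},& D_5:\{11,23\},& D_6:\{11,12,12\},& D_7:\{11,24\},\\
E_6:\{34\},& E_7:\{12,23\},& E_8:\{35\}.&
\end{array}
\end{equation}
The types $A_{k\ge5}$ and $D_{k\ge8}$ are not toric. They are defined by equations on the Puiseux coefficients as well as on the exponents.

In this paper the plane is allowed to move. A curve in $\PP^3$ is \emph{planar} if some plane contains it. Write $c_\X$ for the codimension of the equisingular stratum of $\X$, and let
\[
r+2s=\frac{d(d+3)}2+3-\delta-c_\X .
\]
We denote by $N_d(A_1^\delta\X;r,s)$ the number of reduced, possibly reducible, planar curves of degree $d$ that meet $r$ generic lines, pass through $s$ generic points, and whose singularities are $\delta$ ordered nodes and one further marked point of type $\X$.

For nodal curves this number was found by Kleiman and Piene \cite{KP1,KP2} for up to eight nodes, and by Laarakker \cite{La} whenever $d$ is at least the number of nodes. Das and Mukherjee \cite{DM} treated more degenerate singularities under the hypotheses
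\begin{equation}\label{old}
\delta+c_\X\le4\qquad\text{and}\qquad d\ge c_\X+2\delta .
\end{equation}
On a fixed surface with a sufficiently ample line bundle, Basu and Mukherjee \cite{BM} reach $\delta+c_\X\le8$. Kazarian \cite{Ka} computed universal formulas for families in small total codimension, and Ohmoto \cite{Oh} proved that universal formulas exist in general. These results require $d$ to be large compared with $\delta$; the obstruction is the locus of non-reduced curves, which has codimension only $2d-1$.

Less is known without such a hypothesis. Rational planar curves, with nodes only or with one cusp, are counted in \cite{MPS,MS}. A family version of the Caporaso--Harris recursion \cite{CH} is proposed in \cite{BCDM} and carried out there for nodal cubics. In a fixed plane, Ganor and Shustin \cite{GS} count curves of any degree and genus with one cusp.

Our main result removes the bound on $\delta$ and the bound on $d$ from \eqref{old}, and doubles the range of $c_\X$.

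\begin{thm}\label{main}
Let $\X$ be any singularity with $c_\X\le8$, or $D_9$, or a toric singularity of any codimension. Then for all $d\ge2$ and all $\delta\ge0$ the number $N_d(A_1^\delta\X;r,s)$ is finite. It is given by formula \eqref{count}, where $[\X]$ is the explicit finite sum described in Theorems \ref{toric} and \ref{higher}.
\end{thm}

The case $s=3$ counts curves in a fixed $\PP^2$. The proof in fact computes the $GL_3$-equivariant class of the family of curves, so it gives the corresponding class in any $\PP^2$-bundle.

The proof has two parts. For toric types we use Mikhalkin's lattice paths \cite{Mi} to compute an initial degeneration of the family. Reading initial degenerations from tropical data goes back to \cite{DFS}, and sums over chains of fixed points occur in Knutson's formula \cite{Kn}. For the other types we study the degenerate contributions to an Euler class, as in \cite{BM,DM}. Those papers solve the resulting relation for $A_1^\delta A_{k+1}$, which forces a bound on $\delta+k$. We solve it for $A_1^{\delta-1}A_{k+2}$ instead. The main work is to control the boundary, including its non-reduced curves, for all $d$ and $\delta$.

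\begin{rem}
Theorem \ref{main} cannot hold for all $\X$, or even for all $A_k$. Let $F=0$ be a smooth quartic with a hyperflex line $\ell=0$. The octics $F(F+c\ell^4)=0$ have an $A_{31}$ singularity and depend on $14$ parameters, whereas $44-31=13$ are expected. Adding a generic curve of degree $d-8$ preserves this excess. Hence $N_d(A_1^{8(d-8)}A_{31};r,3)$ is infinite for every $d\ge8$.
\end{rem}

\begin{rem}\label{nine}
The non-simple types of codimension at most $9$ are toric, with shapes $\{11,11,11,12\}$, $\{11,11,23\}$ and $\{12,12,12\}$. So $A_9$ is the only type of codimension $9$ that we do not treat. We do not claim that our range of types is the largest possible.
\end{rem}

\section{Setup and Notation}

Let $\PP_d$ be the projective space of forms $f=\sum f_{ij}x^iy^jz^{d-i-j}$; we often set $z=1$. Fix the point $p=[0:0:1]$ and the line $L=\{y=0\}$. Let $B\subset GL_3$ be the stabilizer of this flag, and let $T$ be the diagonal torus. Let $t_1,t_2,t_3$ be the $T$-weights of $x,y,z$, and put
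\[
w(i,j)=it_1+jt_2+(d-i-j)t_3 .
\]
For a $T$-invariant cycle $Z$ in $\PP_d$, let $[Z]\in\mathbb Q(t_1,t_2,t_3)$ be the equivariant class of its affine cone, divided by the product of the weights of all monomials of degree $d$. Thus the coordinate subspace $\PP^\gamma$ spanned by a set $\gamma$ of monomials has $[\PP^\gamma]=\prod_{q\in\gamma}w(q)^{-1}$. A subscript $n$ on a sum of such classes selects the part of dimension $n$, which is homogeneous of degree $-n-1$.

Let $\X=\X_S$ be toric, with $S$ as in \eqref{shapes} when $\X$ is simple. A tangent line $\ell$ of the singularity is \emph{distinguished} if the pairs $(a,\min(b,2a))$ form the multiset $S$, where $a$ is the multiplicity of a branch and $b$ is its intersection number with $\ell$. For $A_{k\ge5}$ and $D_{k\ge8}$, the distinguished tangent is the double line of the tangent cone. The number $\nu_\X$ of distinguished tangents is a topological invariant. It is $2$ for $A_1$, $3$ for $D_4$, and $1$ for the other simple types.

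Consider the curves that have type $\X$ at $p$, with distinguished tangent $L$, and whose other singularities are $\delta$ nodes. Let $W_\delta(\X)$ be the union of the components of codimension $\delta+c_\X+3$ of the closure of this set, and put
\[
[\X]=\sum_{\delta\ge0}[W_\delta(\X)] .
\]
A subvariety of $\PP_d$ is \emph{negligible} if it is invariant under the stabilizer of $p$ or under the stabilizer of $L$. We write $\equiv$ for equality modulo the $\mathbb Q$-span of the classes of negligible subvarieties.

Next, let $C$ be a reduced curve containing no coordinate line, with normalization $\widetilde C$. An \emph{end} of $C$ is a point of $\widetilde C$ over $xyz=0$. We label it by the vector $(a,b)=(\ord(x/z),\ord(y/z))$. The labels
\[
\alpha=(1,0),\qquad\beta=(0,1),\qquad\omega=(-1,-1)
\]
are called \emph{standard}. Put
\[
n(C)=\#\{\text{ends}\}-\chi(\OO_{\widetilde C}).
\]
The same definitions apply to smooth finite covers of $\widetilde C$.

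We say that $C$ is in \emph{good position} if its ends off $L$ are $\alpha$ or $\omega$, and its ends on $L$ satisfy $0\le a\le b$. A generic $B$-translate of a reduced curve not containing $L$ is in good position. For a curve in good position with total delta invariant $\delta(C)$, counting the ends gives
\begin{equation}\label{nC}
n(C)=\frac{d(d+3)}2-\delta(C)-\sum_{\text{ends on }L}(a+b-1).
\end{equation}
If $C=L\cup C'$, we put $n(C)=n(C')$. Then \eqref{nC} remains true if $L$ is counted as an end $(1,2)$.

Finally, consider an end $eu$ with $u$ primitive and $e\ge1$. Choose monomial coordinates $(x',y')$, depending only on $u$, whose orders at this end are $(e,0)$. In a suitable local parameter,
\begin{equation}\label{endexp}
x'=\tau^e,\qquad \log y'=c_0+c_1\tau+\cdots .
\end{equation}
The ends of $C$ are \emph{general} if $c_1\ne0$ whenever $e>1$, and $y'$ takes different values at different ends with the same $u$. Branches at $p$ with general ends of shape $S$ form a germ of type $\X_S$, because these conditions determine the characteristic exponents and the intersection numbers.

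\section{Intersection Numbers}

We first express the numbers in terms of $[\X]$. Define
\[
\Phi(t_1,t_2,t_3)=\sum_{\pi\in\mathfrak S_3}\pi\left(\frac{[\X]_{r+2s-6}}{(t_3-t_1)(t_3-t_2)(t_1-t_2)}\right),
\]
where $\pi$ permutes the variables.

\begin{prp}\label{reduce}
Suppose that the curves of type $A_1^\delta\X$ have codimension at least $\delta+c_\X$ in $\PP_d$. Then $N_d(A_1^\delta\X;r,s)$ is finite, and it is the coefficient of $\eta^{3-s}$ in the power series
\begin{equation}\label{count}
\frac{\delta!}{\nu_\X}\,(1+d\eta)^r\;\Phi\Big(\frac1d+\eta,\ \frac1d+\sqrt{-1}\,\eta,\ \frac1d-\sqrt{-1}\,\eta\Big).
\end{equation}
Moreover, $\Phi$ depends on $[\X]$ only up to $\equiv$.
\end{prp}

\begin{proof}
The variety $W_\delta(\X)$ has dimension $r+2s-6$. Let $V$ be the push-forward of $GL_3\times_BW_\delta(\X)$ to $\PP_d$. This cycle is $\nu_\X$ times the part of expected dimension of the family of curves with a marked point of type $\X$ and $\delta$ other nodes. The tangent weights of the flag variety at $(p,L)$ are $t_3-t_1$, $t_3-t_2$ and $t_1-t_2$, so localization gives $[V]=\Phi$. For a negligible $Z$, the map $GL_3\times_BZ\to\PP_d$ has fibers of positive dimension, so $Z$ contributes zero.

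Let $E$ be the tautological rank three bundle on the dual space $\widehat\PP^3$, and let $\eta$ be the hyperplane class. Since $c(E^*)=1+\eta+\eta^2+\eta^3$, the Chern roots $t_i$ of $E^*$ are $\eta$ and $\pm\sqrt{-1}\,\eta$. Planar curves form the bundle $\mathcal D=\PP(\operatorname{Sym}^dE^*)$; put $\lambda=c_1(\OO_{\mathcal D}(1))$. Meeting a line and passing through a point are conditions of classes $\lambda+d\eta$ and $\lambda\eta$ \cite[Section 4]{DM}.

Let $\mathcal V$ be the cycle in $\mathcal D$ with fibers $V$. Apply Kleiman's transversality theorem to the map from the $(r+s)$-fold fiber power of the universal curve over $\mathcal V$ to $(\PP^3)^{r+s}$. It shows that generic conditions cut $\mathcal V$ transversally. By dimension, they avoid the boundary, the components of smaller dimension, and the planes containing one of the lines. Hence
\[
N_d(A_1^\delta\X;r,s)=\frac{\delta!}{\nu_\X}\int_{\mathcal V}(\lambda+d\eta)^r(\lambda\eta)^s .
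\]
The class of $\mathcal V$ is obtained from the polynomial $\Phi\prod_qw(q)$ by substituting $t_i+\lambda/d$ for $t_i$ \cite[Theorem 6.1]{FNR}. Pushing forward to $\widehat\PP^3$ amounts to dividing by $\prod_q(\lambda+w(q))$ and taking the coefficient of $\lambda^{-1}$. By homogeneity we may then set $\lambda=1$, which gives \eqref{count}.
\end{proof}

\section{Recursive Formulas}

A \emph{step} is an integer vector $(i,j)$ with $i>0$, or with $i=0$ and $j<0$. A \emph{path} is a sequence $\gamma=(q_0,\dots,q_n)$ of lattice points of the triangle $\{i,j\ge0,\ i+j\le d\}$ that runs from $(0,d)$ to $(d,0)$, and whose differences $u_k=q_k-q_{k-1}$ are steps.

Given a shape $S$, let $\Pi^+$ consist of $d$ copies of $(1,-1)$. Let $\Pi^-$ consist of the steps $(b_i,-a_i)$, together with $d-\sum a_i$ copies of $(0,-1)$ and $d-\sum b_i$ copies of $(1,0)$. Define integers $M^\pm(u_1,\dots,u_n)$ as follows. If $\pm\det(u_k,u_{k+1})>0$ for some $k$, then
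\begin{equation}\label{rule}
M^\pm(u_1,\dots,u_n)=M^\pm(\dots,u_{k+1},u_k,\dots)+|\det(u_k,u_{k+1})|\;M^\pm(\dots,u_k+u_{k+1},\dots).
\end{equation}
If there is no such $k$, then $M^\pm$ is $1$ when the steps form the multiset $\Pi^\pm$, and $0$ otherwise.

The result does not depend on the choice of $k$. Indeed, \eqref{rule} is the commutation rule in the enveloping algebra of the Lie algebra $[e_u,e_{u'}]=\pm\det(u,u')e_{u+u'}$, familiar from \cite{GPS}. So $M^\pm$ is a coefficient of $e_{u_1}\cdots e_{u_n}$ in a Poincar\'e--Birkhoff--Witt basis. Put
\[
\br{S}=\sum_{\text{paths }\gamma}\frac{M^+(\gamma)\,M^-(\gamma)}{w(q_0)\cdots w(q_n)} .
\]
Let $\br{L;S}$ be the same sum formed with the paths and multiplicities of degree $d-1$, and with the denominators $\prod_kw\big(q_k+(0,1)\big)$. These sums are zero when $\sum b_i$ exceeds $d$, respectively $d-1$.

\begin{thm}\label{toric}
If $\X=\X_S$ is toric, then
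\[
[\X]=\br{S}+\br{L;S-\{12\}} .
\]
The second term, in which one copy of $12$ is removed, is present only if $12\in S$.
\end{thm}

\begin{thm}\label{higher}
Put $\varepsilon_k=(k+1)(t_1-t_3)-2(t_2-t_3)$. For every $d\ge2$,
\begin{align*}
2[A_5]&=2\br{L;13}+\varepsilon_3\br{12,12}-\br{24}+2\br{11,11,12}+4\br{22,12},\\
2[A_6]&=\varepsilon_4[A_4]-[A_5]+4[D_5]+7[E_6],\\
2[A_7]&\equiv\varepsilon_5[A_5]-[A_6]+4[D_6]+5[E_6]+6[E_7],\\
2[A_8]&\equiv\varepsilon_6[A_6]-[A_7]+4[D_7]+8[E_7]+11[E_8],\\
[D_8]&\equiv w(0,2)\,[A_5]-2[D_6]-2[E_6]-3[E_7],\\
[D_9]&\equiv w(0,2)\,[A_6]-2[D_7]-3[E_7]-5[E_8].
\end{align*}
\end{thm}

Each identity contains all values of $\delta$ at once, one in each dimension. Only classes that are known exactly are multiplied by weights. So the formulas determine every left-hand side up to $\equiv$, which is all that Proposition \ref{reduce} needs.

\section{Proof of the recursive formulas}

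\subsection{Dimension counts and transversality}

Let $C=\{f=0\}$ be a generic member of an irreducible family $Y\subset\PP_d$ of reduced curves. Let $\varphi:\widetilde C\to\PP^2$ be its normalization, and let $\A\subset\OO_C$ be the conductor. We recall an observation of Zariski (see \cite[Section 2]{CH}). Near $C$ the family has a simultaneous normalization. A tangent vector $\dot f$ of $Y$ therefore lies in
\[
H^0(\A(d))=H^0(K_{\widetilde C}\otimes\varphi^*K_{\PP^2}^{-1}),
\]
where it corresponds to $\sigma=\det(\dot\varphi,d\varphi)$. At the points over a singular point $P$ moving with velocity $\dot P$, the value of $\sigma$ is $\det(\dot P,d\varphi)$. Considering a singular branch, two tangent branches or three branches, we obtain the following.
\begin{itemize}
\item[(Z)] If $P$ is not a node, then all the sections $\sigma$ satisfy one fixed nontrivial linear relation among their values at no more than three points over $P$.
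\end{itemize}

\begin{lem}\label{zar}
Suppose that $C$ is in good position. Then $\dim Y\le n(C)$. If equality holds, then the ends of $C$ are general and $C$ is nodal off the coordinate lines.
\end{lem}

\begin{proof}
Use $d\log x\wedge d\log y$ to view $\sigma$ as a meromorphic differential. In the notation of \eqref{endexp},
\[
\sigma=\pm e(\dot c_0+\dot c_1\tau+\cdots)\,d\tau/\tau .
\]
So $\sigma$ lies in $H^0(K_{\widetilde C}+\text{ends})$, which has dimension $n(C)$.

If equality holds, every element of this space occurs. On a component with $i$ ends, every subscheme of length at most $i-1$ imposes independent conditions on the space. A component of degree $d'$ has at least $d'+1$ ends, so a singular component has at least four. If two of the points in (Z) lie on one component, that component is singular. Hence no relation (Z) holds off the coordinate lines.

A component with only two ends has the ends $\pm\omega$. So $\dot c_1$ can be nonzero at any end with $e>1$, and the values of $\dot c_0$ at two ends with the same $u$ are independent. Hence the ends are general.
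\end{proof}

The next lemma uses a duality argument in the style of Greuel and Karras \cite{GK}. Its point is that nothing is assumed about $d$ or about the number of nodes.

\begin{lem}\label{versal}
Let $C$ be a reduced curve with a simple singularity at $p$, of Milnor number $\mu$ and delta invariant $\delta_p$. Put $\delta'=\delta(C)-\delta_p$.
\begin{enumerate}
\item If $\mu\le12$ and the other singularities are nodes, then $\PP_d$ induces a simultaneous versal deformation of all the singularities of $C$.
\item Let $C$ be generic in $Y$. If $\mu\le12$, then $\codim Y\ge\mu+\delta'$, and the inequality is strict unless the other singularities are nodes. If $\mu\ge13$, then $\codim Y\ge\delta_p+5+\delta'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J\subset\A$ be the Jacobian ideal. We claim that $H^1(I(d))=0$ for every ideal $J\subset I\subset\A$ such that $I^{-1}\subset\OO_{\widetilde C}(D)$ for an effective divisor $D$ of degree at most $14$.

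Otherwise, Serre duality gives a nonzero section $\xi$ of $I^{-1}(-3)$. Write $f=f'f''$, where $f''$ has degree $d''$ and defines the components on which $\xi\not\equiv0$. There $\xi$ has at least $3d''$ poles, so $d''\le4$. The sections $\xi\,\partial_if$ of $\OO_C(d-4)$ are regular and vanish on $f'=0$. So they are restrictions of forms $f'g_i$, with $\deg g_i=d''-4$ and $g_i=\xi\,\partial_if''$ on $f''=0$. Hence $d''=4$, and the $g_i$ are constants, not all zero. The cubics $g_i\partial_jf''-g_j\partial_if''$ vanish on a quartic, and so vanish identically. Thus $f''$ is a fourth power, a contradiction.

We now bound the poles. Where $I=\A$, there are none. A local section $\xi$ of $J^{-1}$ at $p$ gives a derivation $\xi(f_y\partial_x-f_x\partial_y)$ of $\OO_{C,p}$. Its flow fixes $p$, so it lifts to a vector field on $\widetilde C$ that vanishes over $p$. The field $f_y\partial_x-f_x\partial_y$ vanishes on each branch to the order of the conductor, and the order of the pole of $\xi$ is therefore smaller than that order. By Milnor's formula these bounds add up to $\mu-1$. Since $J=\A$ at a node, taking $I=J$ proves (1).

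For (2), note that a simple singularity has no moduli. So tangent vectors of $Y$ lie in $J$ at $p$, and they lie in $\A$ elsewhere. At a further singular point that is not a node, the relation (Z) defines an ideal of colength one in $\A$. This ideal contains $J$, because $f_x$ and $f_y$ come from translations, and its inverse allows at most three poles. Imposing it at one such point, we get at most $\mu+2\le14$ poles in all. The claim then gives the case $\mu\le12$.

If $\mu\ge13$, the germ is $y^2=x^{\mu+1}$ or $x(y^2-x^{\mu-2})=0$. In both cases $\A/J$ is a cyclic $\CC[x]$-module of length $\mu-\delta_p\ge5$. So $I=J+x^5\A$ has colength $5$ in $\A$. Its inverse allows at most ten poles on the branches where $x\not\equiv0$, and one on the branch $x=0$. The claim applies again.
\end{proof}

\subsection{Proof of Theorem \ref{toric}: the toric types}

Consider the closure of the set of curves $C$ with $n(C)=n$ whose ends at $p$ have shape $S$ and whose other ends are standard. Let $V_n(S)$ be the union of its $n$-dimensional components. By Lemma \ref{zar}, the other components are smaller.

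We use Mikhalkin's correspondence theorem \cite{Mi}, in its form for weighted ends (\cite[Theorem 6.2]{Ty} and \cite{Sh}; see also \cite[Section 2]{Bo}). Let $\KK$ be the field of Puiseux series in $t$.

\begin{thm}[Correspondence theorem]\label{corr}
Let $\mathbf v$ be a multiset of nonzero integer vectors with sum zero, not of the form $\{u,-u\}$ with $u$ imprimitive, and let $n=|\mathbf v|+g-1$. Let $P_1,\dots,P_n\in(\KK^*)^2$ be generic points whose valuations avoid a certain finite set of rational hyperplanes in $(\mathbb R^2)^n$.

Then every irreducible curve of genus $g$ with ends $\mathbf v$ through the $P_k$ tropicalizes to a connected trivalent tropical curve of genus $g$, with unbounded edges $\mathbf v$, through the points $\val P_k$. Cutting it at the marked points leaves trees with one unbounded edge each. The number of algebraic curves over any such tropical curve is the product, over its vertices, of $|\det(v,v')|$, where $v,v'$ are two of the weighted edge vectors at the vertex.
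\end{thm}

\begin{prp}\label{paths}
We have $[V_n(S)]=\br{S}_n$. Likewise, $\br{L;S}_n$ is the class of $y\cdot V_n(S)$, with $V_n(S)$ taken in degree $d-1$.
\end{prp}

\begin{proof}
Put $V=V_n(S)$. We show that $V$ degenerates $T$-equivariantly to $\sum_\gamma M^+(\gamma)M^-(\gamma)\,\PP^\gamma$, summed over the paths with $n$ steps. Both assertions follow from this.

\emph{Step 1: points on a line.} Let $\zeta=(N,-1)$ with $N$ a large integer, and write $\zeta(q)$ for the scalar product with $q$. Take generic rational numbers $\theta_1<\dots<\theta_n$, and put
\[
P_k=(x_kt^{-N\theta_k},\ y_kt^{\theta_k}),\qquad (x_k,y_k)\in(\CC^*)^2\ \text{generic}.
\]
The valuations $-\theta_k\zeta$ lie on the line $\ell=\mathbb R\zeta$. They avoid the hyperplanes of Theorem \ref{corr}, since $N$ is large and the $\theta_k$ are generic. The hyperplanes $H_k=\{f(P_k)=0\}$ meet $V$ transversally in $\deg V$ curves. We apply Theorem \ref{corr} to the components of these curves.

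Orient each tree towards its unbounded edge. Each vertex then has two incoming edges, and its outgoing vector is the sum of theirs. By induction, every oriented edge lies on one side of $\ell$ and points away from $\ell$. So the tropical curve meets $\ell$ only at the marked points. Consequently the lower convex hull of the points $(\zeta(q),\val f_q)$ has exactly the slopes $\theta_1,\dots,\theta_n$. Its vertices form a path $\gamma$, and the $k$-th marked edge has as its vector the step $u_k$ turned through a right angle.

Fix $\gamma$. On each side of $\ell$ the tropical curve is built as follows. Rays leave the $n$ marked points. Whenever two rays meet, they either cross, or merge with a factor $|\det|$. The ray formed from a set $K$ of initial rays lies on the line
\[
\sum_{k\in K}\big(u_k\cdot X+\theta_k\zeta(u_k)\big)=0,\qquad X\in\mathbb R^2 .
\]
Hence, for generic $\theta_k$, no three rays meet and no two overlap. Two neighboring rays, with steps $u$ and $u'$, converge on the side of the ends $\omega$ if $\det(u,u')>0$, and on the other side if $\det(u,u')<0$. This is exactly the rule \eqref{rule}.

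Conversely, any two such forests with final steps $\Pi^+$ and $\Pi^-$ glue to a tropical curve with the required ends and Euler characteristic. So exactly $M^+(\gamma)M^-(\gamma)$ of the curves have the path $\gamma$. In particular,
\begin{equation}\label{total}
\deg V=\sum_\gamma M^+(\gamma)M^-(\gamma).
\end{equation}

\emph{Step 2: the degeneration.} For a weight $\psi$ on the lattice points, let $V^\psi$ be the limit cycle of $V$ as $t\to0$ in the coordinates $g_q=t^{-\psi(q)}f_q$. Take $\psi(q)$ to be a generic strictly convex function of $\zeta(q)$, with rational values. Then $V^\psi=\sum i_\gamma\PP^\gamma$, summed over all sets $\gamma$ of $n+1$ lattice points, with $i_\gamma\ge0$ and $\sum i_\gamma=\deg V$. By \eqref{total}, it suffices to prove $i_\gamma\ge M^+(\gamma)M^-(\gamma)$ for every path $\gamma$.

Let $\psi'$ agree with $\psi$ on $\gamma$ and be linear in $\zeta$ between consecutive points of $\gamma$. Use its slopes as the $\theta_k$ of Step 1. The curves with path $\gamma$ are then the points of $V\cap H_1\cap\dots\cap H_n$ that specialize to $V^{\psi'}\cap U$, where $U=\{g_q\ne0\text{ for all }q\in\gamma\}$. The limit of $H_k$ is
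\begin{equation}\label{limH}
\sum_{\zeta(q_{k-1})\le\zeta(q)\le\zeta(q_k)}(x_k,y_k)^q\,g_q=0 .
\end{equation}

The Gr\"obner fan of $V$ is finite and the slopes are generic. So $V^{\psi'}$ does not change when the slopes are perturbed. It is therefore invariant under the corresponding torus $(\CC^*)^n$, whose $k$-th factor multiplies $g_q$ by $\tau_k$ raised to the power $\min(\max(\zeta(q),\zeta(q_{k-1})),\zeta(q_k))$. This torus acts on $U$ with finite stabilizers, so $V^{\psi'}\cap U$ is a finite sum of orbits.

Pull back to $(\CC^*)^n$ along one of these orbits. Equation \eqref{limH} becomes an equation in $\tau_k$ alone, with $\zeta(u_k)$ nonzero roots. The same is true of the hyperplane $H'_k=\{g_{q_k}=g_{q_{k-1}}\}$. By conservation of number \cite[Section 20.3]{Fu}, exactly $M^+(\gamma)M^-(\gamma)$ points of $V\cap H'_1\cap\dots\cap H'_n$, counted with multiplicity, specialize to $V^{\psi'}\cap U$.

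These points satisfy $\val f_q\ge\psi'(q)>\psi(q)$ for $q\notin\gamma$. So in the degeneration $V^\psi$ they all specialize to the point whose coordinates are $1$ on $\gamma$ and $0$ elsewhere. At that point the $H'_k$ meet $V^\psi$ with multiplicity $i_\gamma$. Conservation of number gives the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
Let $\delta_\X$ be the delta invariant of $\X$, and put $c=\delta_\X+\sum(a_i+b_i-1)$. Consider a component of the set of curves with $\delta$ nodes, type $\X$ at $p$ and distinguished tangent $L$. It is $B$-invariant. So its generic member is in good position, after $L$ is removed if it occurs. The ends at $p$ are $(a_i,b_i')$ with $b_i'\ge b_i$, and $L$, if it occurs, accounts for an element $12$ of $S$.

By \eqref{nC} and Lemma \ref{zar}, the component has codimension at least $\delta+c$. If equality holds, it is a component of $V_n(S)$ or of $y\cdot V_n(S-\{12\})$, where $n=d(d+3)/2-\delta-c$. Conversely, by Lemma \ref{zar}, the generic members of these two varieties have type $\X$ at $p$ and $\delta$ nodes elsewhere.

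It remains to see that $c=c_\X+3$, that is, that the bound is attained for $\delta=0$ and $d$ large. Take the Newton diagram with edge vectors $(b_i,-a_i)$, and require the edge polynomials to have roots of multiplicities $e_i=\gcd(a_i,b_i)$. If $\Lambda$ lattice points lie strictly below the diagram, this imposes $\Lambda+\sum(e_i-1)$ conditions. A generic solution has general ends of shape $S$. Its delta invariant is the number of lattice points with positive coordinates on or below the diagram, so
\[
\delta_\X=\Lambda-\sum(a_i+b_i)+\sum e_i .
\]
Hence the number of conditions is $c$. Now apply Proposition \ref{paths}.
\end{proof}

\subsection{The boundary of $W_\delta(A_k)$ for $3\le k\le6$}\label{bdry}

Let $W$ be a component of $W_\delta(A_k)$, and write its generic member as $y^{l_0}h$ with $y\nmid h$. We exclude the case $k=3$, $l_0=1$. Thus $l_0=1$ can occur only for $k=5$. Call the ends of $h$ at $p$ \emph{special}, and put $j=n(h)-\dim W+1$. The other ends are standard, and the possibilities are
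\[
\begin{array}{c|ccccc}
(k,l_0)&(3,0)&(4,0)&(5,1)&(5,0)&(6,0)\\ \hline
\text{special ends}&12,12&24&13&12,12&24\\
j&1&1&1&2&2
\end{array}
\]

For $k\le4$ this was just proved. For $k=5,6$, Lemma \ref{zar} says that the sum in \eqref{nC} is at most $k$, with equality only if the ends are general. If $l_0=1$, the point $p$ alone contributes $5$; the same lemma then shows that these components have total class $\br{L;13}$. If $l_0=0$, the listed special ends contribute $k-1$ and are not general, while any other special ends would contribute more than $k$. This proves the table.

\begin{prp}\label{boundary}
Let $Z\subset W$ be a $B$-invariant prime divisor with generic member $f_0$. Then either $f_0$ is reduced and has a simple singularity at $p$, or $k\ge5$ and $Z$ is negligible. If $k=3$ and $y$ divides $f_0$, then the singularity at $p$ is $A_3$.
\end{prp}

\begin{proof}
Write $f_0=y^{l_0+l}h_0$ with $y\nmid h_0$, and let $m$ be the multiplicity of $f_0$ at $p$. The reduced curve $C_0$ underlying $h_0=0$ is in good position. By Lemma \ref{zar}, the integer $\kappa=n(C_0)-\dim Z$ is nonnegative, and the ends of $C_0$ are general if $\kappa=0$.

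\emph{Step 1: an inequality.} Choose a disc in $W$ centered at $f_0$ whose other points $y^{l_0}h_t$ are generic. After a base change, the normalizations of the curves $h_t=0$ extend to a flat family of nodal curves mapping to $\PP^2$, and their ends extend to sections. Let $\Sigma$ be the central fiber. Let $\Sigma'$ be the normalization of the union of those components that are neither contracted nor mapped into $L$. Its image cycle is $h_0=0$.

A \emph{cluster} is a connected component $G$ of the preimage of $xyz=0$ in $\Sigma$. Its \emph{outer} ends are the sections that meet $G$, and its \emph{inner} ends are the ends of $\Sigma'$ lying over $G$. Let $o(G)$ and $i(G)$ be their numbers. The part of a nearby fiber close to $G$ is bounded by one loop for each inner end. This gives two facts.
\begin{itemize}
\item[(a)] The outer ends and the inner ends of $G$ have the same sum. This is the argument principle for $x/z$ and $y/z$.
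\item[(b)] If the image of $G$ meets a coordinate line, then $G$ has an outer end on that line. For example, if there were none on $L$, then $x/y$ and $z/y$ would be bounded near $G$, by the maximum principle.
\end{itemize}

The clusters are connected, and no connected component of $\Sigma$ is contracted. Therefore $\chi(\OO_\Sigma)\le\chi(\OO_{\Sigma'})+\sum_G(1-i(G))$, that is,
\begin{equation}\label{euler}
n(h_t)\ge n(\Sigma')+\sum_G(o(G)-1).
\end{equation}

The clusters over $L$ contain exactly $m-2$ outer ends $\alpha$ and $l$ outer ends $\omega$. By (b), each of them also has an outer end that is special or equal to $\beta$. So they contribute $m-2+l+e$ to the sum in \eqref{euler}, where $e\ge0$. Here $e=0$ means that each of them has exactly one such end.

Let $D$ be a component of $C_0$, of geometric genus $g$ and of multiplicity $m_D$ in $h_0$. It has $\rho_D=2\deg D-\operatorname{mult}_pD$ ends off $L$; let $v\ge1$ be the number of its ends on $L$. Let $\Sigma'_D$ be the part of $\Sigma'$ over $D$, with $v'\ge v$ ends on $L$. The clusters off $L$ have $i(G)\ge1$, and by (a) they have $\sum m_D\rho_D$ outer ends in all. So the remaining terms on the right of \eqref{euler} add up to at least
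\[
\sum_D\big(m_D\rho_D+v'-\chi(\OO_{\Sigma'_D})\big).
\]
The Riemann--Hurwitz formula gives $-\chi(\OO_{\Sigma'_D})\ge m_D(g-1)+(m_Dv-v')/2$. Since $n(D)=\rho_D+v+g-1$, the term of $D$ is at least
\[
n(D)+(m_D-1)\Big(\rho_D+g-1+\frac v2\Big).
\]
This term is an integer, so it is at least $n(D)+\rho_D$ when $m_D\ge2$. As $n(h_t)=\dim Z+j$, we conclude that
\begin{equation}\label{master}
(m-2)+l+e+\kappa+\sum_{m_D\ge2}\rho_D\ \le\ j\ \le\ 2 .
\end{equation}

\emph{Step 2: the special branches.} Assume that $j=2$ and $\kappa=0$, and that $h_0$ is reduced near $p$. Assume also that the clusters with a special end have no outer ends other than special ones and $\alpha$. By (b), these clusters map to $p$. Their inner ends form a germ $\Gamma\subset C_0$. The image of a neighborhood of these clusters in the total space is a deformation of $\Gamma$ whose generic member has an $A_k$ singularity. So $\Gamma$ is $A_k$ or has Milnor number greater than $k$, where $k\ge5$.

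The ends of $\Gamma$ are general. If their sum is $(2,4)$, then $\Gamma$ is $A_1$, $A_3$ or $A_4$. If their sum is $(3,4)$, then $\Gamma$ is $D_4$, $D_5$ or $E_6$. Of all these, only $E_6$ with $k=5$ is possible, and $E_6$ has a single branch. By (a), we obtain the following.
\begin{itemize}
\item[(c)] These clusters contain at least one end $\alpha$. If they contain only one, then there are two special ends and they lie in the same cluster.
\end{itemize}

\emph{Step 3: $h_0$ is reduced.} Suppose that $m_D\ge2$. If $\rho_D=1$, then $D$ is a line through $p$ other than $L$. The quadratic part of $f_0$ is a multiple of $y^2$, so it must vanish. Now \eqref{master} gives $m=3$ and $j=2$. On $W$ we have $f_{30}=0$ and $f_{21}^2=4f_{02}f_{40}$. So the cubic part of $f_0$ is divisible by $y^2$, and also by the square of the equation of $D$. This is impossible.

If $\rho_D=2$, then $D$ is a line missing $p$, and all the other terms in \eqref{master} vanish. Each special end is then alone in its cluster, which contradicts (c).

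\emph{Step 4: $L$ is a multiple component.} If $l_0+l\ge2$, then \eqref{master} gives $k\ge5$, $l=j$, $m=2$ and $\kappa=0$. Thus $p\notin C_0$. By \eqref{nC}, a generic element of the stabilizer of $L$ does not change $n(C_0)$. By Lemma \ref{zar}, the irreducible variety swept out by $Z$ under this group has dimension at most $n(C_0)=\dim Z$. So it equals $Z$, and $Z$ is negligible.

\emph{Step 5: $f_0$ is reduced.} By \eqref{master}, $m\le4$.

If $m=2$, the singularity is simple. If moreover $k=3$ and $l=1$, then only one cluster over $L$ has two outer ends, and one of these is $\omega$. So some special end is alone in its cluster. By (a), the smooth germ $h_0$ has contact of order two with $L$, and the singularity is $A_3$.

If $m=3$, the cubic part of $f_0$ is divisible by $y$. Suppose that the singularity is not simple. Then it has an infinitely near triple point, so $f_0\in(y,x^2)^3$. Hence the linear form $b-2a$ is nonnegative on all inner ends over $L$. This form equals $-2$ on $\alpha$ and is at most $1$ on every other outer end. By (a), the cluster over $L$ that contains $\alpha$ has at least three outer ends. By \eqref{master}, it has exactly three, $j=2$, $\kappa=0$, and all other clusters over $L$ have one outer end. For $j=2$ the form vanishes on the special ends, so none of these three is special. This contradicts (c).

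If $m=4$, then $j=2$ and $l=e=\kappa=0$. By (c), both ends $\alpha$ lie in clusters with a special end. So the ends of $C_0$ at $p$ have sum $(4,4)$, and $L$ is not tangent to $C_0$ at $p$. By (a), the other ends on $L$ are standard. Hence a generic element of the stabilizer of $p$ does not change $n(C_0)$. As in Step 4, $Z$ is negligible.
\end{proof}

\subsection{Proof of Theorem \ref{higher}: the degenerate contributions}

A germ of type $A_k$ with tangent $L$ can be written as
\[
f=\text{unit}\cdot\big((y-P(x))^2-R\,x^{k+1}+O(x^{k+2})\big),\qquad R\ne0,
\]
where the unit takes the value $f_{02}$ at $p$. Suppose that we change the local coordinates and multiply $f$ by a unit. Then $R$ and $f_{02}$ are multiplied by monomials in the value of that unit and in the scaling factors on the tangent line and on its quotient. So both are sections of line bundles, and their orders can be computed in any local coordinates.

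In particular, they are $B$-semi-invariant rational functions on the cone over $W$, and $R$ has the weight of $f_{k+1,0}/f_{02}$. Hence
\begin{equation}\label{div}
[\operatorname{div}R]=\varepsilon_k[W],\qquad[\operatorname{div}f_{02}]=w(0,2)\,[W].
\end{equation}
We sum these identities over all $\delta$ and all the components $W$ allowed in Section \ref{bdry}.

Let $Z$ be a component of one of the divisors, with generic member $f_0$. The singularity $\X'$ of $f_0$ at $p$ is not $A_k$. If $k\ge5$, we disregard negligible $Z$. By Proposition \ref{boundary}, $f_0$ is then reduced and $\X'$ is simple. Since $f_{20}=f_{11}=f_{30}=0$, the line $L$ is tangent to $f_0$ at $p$. So $GL_3\cdot Z$ has codimension $k+\delta+1$.

Suppose that $i$ nodes of a nearby member of $W$ tend to $p$. In the notation of Lemma \ref{versal}, semicontinuity gives
\[
\mu\ge k+i+1,\qquad \delta_p\ge\lceil k/2\rceil+i,\qquad\delta'\ge\delta-i .
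\]
Since $\lceil k/2\rceil+5>k+1$, Lemma \ref{versal}(2) forces $\mu=k+i+1\le12$, and the other singularities are exactly $\delta-i$ nodes. By Lemma \ref{versal}(1), the branches of $W_\delta(A_k)$ along $Z$ correspond to those branches of the one-dimensional stratum $A_k+iA_1$, in the miniversal deformation of $\X'$, along which the tangent at the $A_k$ point tends to $L$.

Conversely, by the same lemma, every curve with singularities $\X'$ and nodes lies in the closure of all these branches. So the orders of $R$ and $f_{02}$ along $Z$ are constants that depend only on $\X'$ and on the tangent. We now compute them.

We use the following normal forms, with weights $(w_x,w_y)$ and weighted degree equal to the Coxeter number $\mathsf h$:
\[
\begin{array}{c|ccccc}
\X'&A_\mu&D_\mu&E_6&E_7&E_8\\ \hline
&y^2+x^{\mu+1}&xy^2+x^{\mu-1}&y^3+x^4&y^3+x^3y&y^3+x^5\\
(w_x,w_y)&(1,\frac{\mu+1}2)&(2,\mu-2)&(3,4)&(4,6)&(6,10)\\
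\mathsf h&\mu+1&2\mu-2&12&18&30
\end{array}
\]
By the theorem of Brieskorn and Grothendieck \cite[Sections 6--8]{Sl}, the graded base of the miniversal deformation is the quotient of the Cartan subalgebra, taken with weight one, by the Weyl group. The singularities of the fiber over a vector are given by the irreducible components of the system of roots that vanish on it.

So our stratum is the image of the lines spanned by certain fundamental coweights. They belong to the vertices whose removal from the Dynkin diagram leaves $A_k+iA_1$. A real line consists of two rays, and each is conjugate to exactly one ray in the fundamental chamber. Hence the disjoint union of these lines covers the stratum with degree two.

Suppose that the tangent at the $A_k$ point is not vertical. Then, along each line, $R$ and $f_{02}$ are homogeneous of degrees $2w_y-(k+1)w_x$ and $\mathsf h-2w_y$. If $w_x<w_y$, the tangent tends to $y=0$. Each order is therefore the corresponding degree times half the number of vertices. Inspecting the Dynkin diagrams gives the following list, which is complete apart from the two cases treated after it.
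\[
\begin{array}{c|c|c|c|r|r}
\X'&k&i&\text{vertices}&\ord R&\ord f_{02}\\ \hline
A_{k+1}&3,\dots,6&0&2&1&0\\
A_{k+2}&3,\dots,6&1&2&2&0\\
D_{k+1}&4,5,6&0&2&-4&2\\
D_{k+3}&3,\dots,6&2&1&0&1\\
E_6&4&1&2&-7&4\\
E_6&5&0&1&-5&2\\
E_7&5&1&1&-6&3\\
E_7&6&0&1&-8&3\\
E_8&6&1&1&-11&5
\end{array}
\]

We still have to decide when the tangent is vertical. The miniversal families have degree at most three in $y$, whereas an $A_k$ point with $k\ge3$ meets its tangent with multiplicity at least four. So a vertical tangent must be a component of the fiber. This happens only in type $D_\mu$, for fibers $x(y^2+Q(x))$ where $Q$ has degree $\mu-2$ and a simple root at $0$. Then $k=3$, and $Q$ must have $i=\mu-4$ double roots, so $\mu\le5$. These are the two remaining cases.
\begin{itemize}
\item For $D_4$ there are three vertices, and $R$ has degree $-4$. The symmetries of the germ permute its three tangents transitively, so $\ord R=-2$ for each tangent. This is the shape $\{11,11,12\}$.
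\item For $D_5$ there is one vertex, and the fibers are $x(y^2+x(x-c)^2)$. Exchanging the roles of $x$ and $y$, we see that $R$ has degree $2\cdot2-4\cdot3=-8$. So $\ord R=-4$. Here $L$ is tangent to the smooth branch, which is the shape $\{22,12\}$.
\end{itemize}

For $k=4,5,6$, substituting the table into \eqref{div} gives the last five formulas of Theorem \ref{higher}. For $k=4$ there are no negligible terms.

For $k=3$ we have summed only over the components whose generic member does not contain $L$. By the last assertion of Proposition \ref{boundary}, the divisors $Z$ that contribute are exactly those with the same property. Therefore
\[
\varepsilon_3\br{12,12}=\br{24}+2\big([A_5]-\br{L;13}\big)-2\br{11,11,12}-4\br{22,12},
\]
which is the first formula. \qed

\subsection{Proof of Theorem \ref{main}}

By \eqref{shapes} and Remark \ref{nine}, the type $\X$ is toric or is one of the six types in Theorem \ref{higher}. The hypothesis of Proposition \ref{reduce} holds by the proof of Theorem \ref{toric} in the first case, and by Lemma \ref{versal} in the second. That proposition now gives the result. \qed

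\section{Verification with other results and low degree checks}

The computations of this section are not used in the proofs. We write $w_{ij}=w(i,j)$, and $c_1,c_2,c_3$ for the elementary symmetric functions of the $t_i$.

\subsection{Cuspidal cubics}
For $d=3$ and $S=\{23\}$, only the path $(0,3),(0,2),(1,2),(2,1),(3,0)$ contributes, with multiplicity one. We get $\Phi\prod_qw(q)=24c_1^2$. So $N_3(A_2;r,s)$ is the coefficient of $\eta^{3-s}$ in
\[
24(1+\eta)^2(1+3\eta)^r(1-\eta)^{10}.
\]
For $s=0,1,2,3$ this is $17760$, $2064$, $240$ and $24$, in agreement with \cite{DM,MS}.

\subsection{Quartics with an $A_6$ or an $A_7$ singularity}
Let $d=4$, and put $\Omega=w_{04}w_{03}w_{02}w_{13}w_{12}w_{22}w_{31}w_{40}$. The path sums and the first formula of Theorem \ref{higher} give
\begin{gather*}
\Omega\br{24}_6=8w_{12}+4w_{13}+2w_{02},\qquad
\Omega\br{11,23}_5=w_{02}(w_{03}+w_{13}+3w_{12}),\qquad
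\Omega\br{34}_5=w_{02}w_{12},\\
\Omega[A_5]_5=36t_1^2+36t_2^2+6t_3^2+122t_1t_2+42t_1t_3+30t_2t_3 .
\end{gather*}
The second formula yields $\Omega[A_6]_5=w_{12}(12t_1+6t_2+2t_3)$, and hence
\[
\Phi\prod_qw(q)=112\,(9c_1^3+12c_1c_2-11c_3)(2c_1^3+c_1c_2+c_3).
\]
This is the class that Lee, Patel and Tseng \cite{LPT} obtain from Kazarian's formulas.

Quartics with an $A_7$ singularity have codimension $7=2d-1$, the same as the non-reduced quartics. They are the unions of two conics with fourfold contact, so their class can also be computed directly. The resulting numbers are
\[
\begin{array}{c|rrrr}
s&0&1&2&3\\ \hline
N_4(A_6;11-2s,s)&1445360&120260&9520&595\\
N_4(A_7;10-2s,s)&847920&75792&6720&504
\end{array}
\]

\end{document}
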